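\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Optimal Control of Processing Networks\\ with Traveling Delays}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study open Markovian processing networks in which customers take time to travel between stations. Under complete resource pooling, and with delays of the same order as waiting times, we determine the heavy-traffic limit of the minimal long-run average holding cost over all policies. The limit is the value of a one-dimensional control problem with a constraint that classical Brownian models lack: a routing plan is available only when the workload is large enough to fill its pipeline. It depends on the delays only through their means, and it is approached by a randomized backpressure policy whose plan follows the workload. With a fixed plan, randomized backpressure is throughput optimal, and it pools the servers for delays almost as long as the square of the waiting time. It minimizes workload if and only if its plan minimizes both the work in transit and the workload variance. This settles, for these networks, a question of He, Yang, and Yu. When traveling is at least as costly as waiting, the best fixed plan is within a factor of two of optimal, and this factor cannot be improved.
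\end{abstract}

\section{Introduction}

A \emph{stochastic spatial network} is a processing network whose stations are so far apart that customers spend much of their time on the road. A decision in such a network takes effect only after a \emph{traveling delay}. The customers en route, whom we call the \emph{pipeline}, carry work that no server can yet perform.

\citet{HYY} studied the case of parallel stations. They observed that joining the shortest queue makes the queues oscillate, and they proved that resource pooling is achieved if the dispatcher follows a static routing plan most of the time and favors the shortest queue only slightly. They closed by asking whether pooling can also be retained when customers move on from one station to another. They suggested that, under suitable conditions, a randomized backpressure policy would be throughput optimal and would minimize workload. We answer these questions for Markovian networks that satisfy the complete resource pooling condition, and we find the best performance that any policy can achieve.

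An example shows why networks call for more than load balancing. Suppose each customer needs one service from a single server and must also run an errand, in either order. The traffic intensity is $1-\eps$, and the errand is so long that about $\delta/\eps$ customers are on the road. If a fixed fraction of customers run the errand first, then about $1/\eps$ customers wait at the server, whatever the fraction. A controller can do better by sending customers on the errand first when work is plentiful and serving them first when it is scarce. The road then holds much of the backlog. The smallest possible mean queue is about $e^{-\delta}/\eps$ (Example~\ref{ex:errand}). Thus the delays change the optimal control at leading order.

Our basic policy, \emph{randomized backpressure} (RBP), takes a backpressure action with a small probability $\chi$ and otherwise samples an action from a plan. It uses only queue lengths, which may be stale. The policy is stable at every load below capacity (Proposition~\ref{prop:stable}). If all delays are at most $n$, where $\eps^{-1}\le n\le\eps^{-2}$, a suitable $\chi$ keeps the network within $O(\sqrt{n\log n})$ of a pooled single-server queue with a constant pipeline (Theorem~\ref{thm:pooling}).

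The main result concerns delays of order $1/\eps$, the regime of \citet{HYY}. We prove that the minimal holding cost is $(\Gamma+o(1))/\eps$, where $\Gamma$ is the value of an explicit one-dimensional problem (Theorem~\ref{thm:value}). In that problem the controller chooses a plan at each workload level, subject to the workload being large enough to fill the plan's pipeline. RBP comes arbitrarily close to $\Gamma$ when its plan slowly tracks the workload (Theorem~\ref{thm:tracking}). We solve the problem for the workload objective and for networks whose variance does not depend on the plan. This gives the exact condition under which a fixed plan minimizes workload (Corollary~\ref{cor:workload}) and the sharp price of using a fixed plan (Corollary~\ref{cor:two}).

Two difficulties arise in the proofs. In a network, an empty buffer leaves a gap in the pipeline, which may empty another buffer one delay later, and such gaps can travel around feedback loops. We bound the whole cascade by a recursion over time windows (Lemma~\ref{lem:good}). For the lower bound, an arbitrary policy may make the pipeline oscillate, so that it resembles no plan at any given time. We show that its conditional mean given the workload must nevertheless be the pipeline of a plan (Lemma~\ref{lem:limit}).

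Section~\ref{sec:lit} reviews related work, and Section~\ref{sec:model} introduces the model and the policy. Section~\ref{sec:pooling} establishes resource pooling. Section~\ref{sec:optimal} identifies the optimal cost, and Section~\ref{sec:plans} compares it with the cost of fixed plans. Section~\ref{sec:sketch} outlines the proofs, which are given in full in the appendices. Section~\ref{sec:conclusion} lists open questions.

\section{Related Literature}\label{sec:lit}

The closest work is \citet{HYY}. The idea of mixing a static plan with a small amount of feedback is theirs, as is the trade-off that determines the mixing probability. They treat parallel stations over finite horizons, and they prove optimality when capacities are chosen so that almost every customer can use a nearest station. They allow general service times and obtain process limits. We assume Markovian primitives, but we allow general networks and delay distributions, and we optimize long-run cost over all policies.

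Routing with delayed information was studied by \citet{Mitz} and posed as an open problem by \citet{Lip}. \citet{AL} obtained diffusion limits for parallel queues with delays of order $\eps^{-2}$, a scale at which the queue lengths in their model no longer collapse to one dimension. \citet{YS} studied throughput optimality with delayed state information. For closed ride-hailing networks, \citet{BDLY} optimized routing at the fluid scale with travel times, and \citet{KQ} proved guarantees for a backpressure policy with instantaneous transfers.

Backpressure is due to \citet{TE}. Without delays, heavy-traffic control under complete resource pooling is well developed \citep{HL,HVM}. Backpressure policies minimize workload \citep{Stolyar,DL}, and discrete-review policies minimize linear costs \citep{AK}. \citet{AGHS} give a recent account of the Brownian approach. \citet{ACR1,ACR2} showed, for parallel-server systems, that a nonunique static plan leads to a workload diffusion with controlled coefficients, and that switching plans at a workload threshold can be optimal. Our limit problem shares this feature. Its new ingredient is the constraint that ties the plan to the workload, which matters even when all plans have the same variance. We are not aware of an earlier determination of the heavy-traffic optimal cost for general networks with delays comparable to the waiting times.

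Several techniques are borrowed. We use the drift arguments of \citet{Hajek} and \citet{ES}, and occupation measures in the manner of \citet{KS}. Averaging fast dynamics at a frozen workload is the principle behind heavy-traffic results for polling systems \citep{CPR}. Our window recursion is a delayed analogue of the contraction argument of \citet{HR}.

\section{A Randomized Backpressure Policy}\label{sec:model}

Time is slotted. There are $m$ buffers, and the index $0$ stands for the outside. A \emph{move} $e$ takes one customer from $i(e)$ to $k(e)$, where $i(e),k(e)\in\{0,\ldots,m\}$, and there are finitely many moves. A move with $i(e)=0$ is an \emph{entry}. Each time $e$ is made, its traveling delay is drawn independently from a distribution $G_e$ on $\{0,\ldots,n\}$ with mean $\tau_e$. A customer who leaves in slot $t$ with delay $\tau$ is en route at times $t+1,\ldots,t+\tau$ and is at the destination at time $t+\tau+1$.

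An \emph{action} $a$ consists of a routing rule and a schedule. Each is chosen from a finite set, and any rule may be combined with any schedule. The action specifies probabilities $p_a(e)$ with $\sum_e p_a(e)\le1$. The rule determines these for entries, and the schedule determines them for all other moves. Service may be withheld: setting $p_a(e)=0$ for all moves out of a buffer, which we call \emph{blocking} the buffer, gives another action.

At traffic intensity $1-\eps$, where $0<\eps<1$, the entry probabilities are multiplied by $1-\eps$. In each slot the controller picks an action, and at most one move is attempted according to these probabilities. The move is made unless its origin is an empty buffer. This is the uniformized form of a Markovian network with preemptive service. It accommodates multiple classes, flexible servers, scheduling constraints, feedback, and both controlled and random routing.

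Let $Q_i(t)$ be the number of customers in buffer $i$, and let $P_e(t)$ be the number en route on move $e$. The network starts empty. Let $\F_t$ be the history before slot $t$, including the delays already drawn. A \emph{policy} specifies the distribution of the action in slot $t$ given $\F_t$. We write $\E_T[X]=T^{-1}\sum_{t<T}\E[X(t)]$, and similarly $\Prob_T$. Given holding costs $h_i>0$ and traveling costs $c_e\ge0$, the cost of a policy is
\[
J=\limsup_{T\to\infty}\E_T\Big[h\cdot Q+\sum_e c_eP_e\Big].
\]
Let $J^*$ be its infimum over all policies. When all costs equal one, $J$ is the mean number of customers in the system.

Let $\one_i\in\R^m$ be the $i$th unit vector, with $\one_0=0$, and put
\[
\Delta_e=\one_{k(e)}-\one_{i(e)},\qquad r_a=\sum_e p_a(e)\Delta_e,\qquad \lambda_a=\sum_{i(e)=0}p_a(e)\Delta_e .
\]
Throughout the paper we assume \emph{complete resource pooling}: there is a vector $y\in\R^m_+$, normalized by $\min_a y\cdot\lambda_a=1$, such that
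\begin{enumerate}
\item[(i)] $y\cdot r_a\ge0$ for every action $a$;
\item[(ii)] the convex hull of $\{r_a: y\cdot r_a=0\}$ contains a neighborhood of $0$ in $\{z:y\cdot z=0\}$.
\end{enumerate}
An action with $y\cdot r_a=0$ is \emph{efficient}. Condition (i) says that traffic intensity one exhausts the capacity of a bottleneck. Condition (ii) says that work can be shifted among the buffers without wasting this capacity. With the convention $y_0=0$, define
\[
Z_k(t)=Q_k(t)+\sum_{k(e)=k}P_e(t),\qquad W(t)=y\cdot Z(t).
\]
We call $W$ the \emph{workload}. It includes the work in the pipeline.

A \emph{plan} is a flow vector $x=(x_e)$ in the convex hull of the vectors $p_a$ that satisfies $\sum_ex_e\Delta_e=0$. The plans form a polytope $\X$, which need not be a single point. By (i), any distribution of actions with mean $x\in\X$ uses only efficient actions. Three linear functions of the plan will matter:
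\begin{equation}\label{eq:functions}
\ell(x)=\sum_e x_e\tau_e\,y_{k(e)},\qquad c(x)=\sum_ex_e\tau_e\,c_e,\qquad v(x)=\sum_ex_e(y\cdot\Delta_e)^2 .
\end{equation}
They are the work in the pipeline, the traveling cost, and the variance of the workload per slot. The Cauchy--Schwarz inequality, applied to the entries, gives $v\ge1$ on $\X$.

A plan is \emph{open} if the outside can be reached from every buffer that the plan uses, along moves with positive flow. Any plan can be made open without increasing $\ell$, $c$, or $v$ (Lemma~\ref{lem:open}). By (ii), some plan is a strictly positive mixture of all the efficient actions. We fix one and call it $x^\circ$.

Choose weights $\omega_i>0$, scaled so that $\sum_iy_i^2/\omega_i=1$, and set
\[
\ip{z}{z'}=\sum_i\omega_iz_iz_i',\qquad \zeta_i=y_i/\omega_i,\qquad z_\perp=z-(y\cdot z)\zeta .
\]
Let $\|\cdot\|$ be the associated norm. Then $\ip{\zeta}{z}=y\cdot z$ and $\|\zeta\|=1$, so $z_\perp$ is the component of $z$ orthogonal to $\zeta$. A \emph{backpressure action} for $z$ is an action that minimizes $\ip{z}{r_a}$.

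We allow the controller's information to be stale. For each buffer $i$, it sees a number $\hat Q_i(t)$ that equals $Q_i(t')$ for some $t'\in[t-n,t]$, with $Q(t')=0$ for $t'<0$. The time $t'$ may depend on $i$ and on $\F_t$ in any way.

The \emph{RBP policy} with plan $x$ and balancing fraction $\chi\in(0,1]$ acts as follows in slot $t$. With probability $\chi$, it takes a backpressure action for $\hat Q(t)$. Otherwise, it draws an action from a distribution with mean $x$. It keeps no record of past decisions or of the customers en route.

\section{Complete Resource Pooling}\label{sec:pooling}

The RBP policy is throughput optimal, in the sense that it is stable at every traffic intensity below one.

\begin{proposition}\label{prop:stable}
For every plan, every $\eps\in(0,1)$, every $\chi\in(0,1]$, and every $n\ge1$, there is $\theta>0$ such that $\sup_t\E[e^{\theta\|Z(t)\|}]<\infty$ under the RBP policy.
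\end{proposition}

The next theorem shows that the queues stay close to the ray through $\zeta$, and that the work at the stations has the mean of a single pooled queue.

\begin{theorem}\label{thm:pooling}
Fix the weights and an open plan $x$. There are constants $C$ and $K$, independent of $\eps$, $n$, $\chi$, and the delay distributions, with the following property. If $\eps^{-1}\le n\le\eps^{-2}$ and $K\sqrt{(\log n)/n}\le\chi\le1$, then under the RBP policy, for all sufficiently large $T$,
\begin{gather}
\Prob_T\Big[\|Q_\perp\|+\max_e|P_e-\tau_ex_e|>C\chi n\Big]\le Cn^{-30},\label{eq:ssc}\\
\Big|\E_T[W]-\ell(x)-\frac{v(x)}{2\eps}\Big|\le C\chi n,\qquad
\Big|J-c(x)-(h\cdot\zeta)\frac{v(x)}{2\eps}\Big|\le C\chi n.\label{eq:means}
\end{gather}
\end{theorem}

Since $n$ is only an upper bound on the delays, the condition $n\ge\eps^{-1}$ excludes no network. Taking the smallest admissible $\chi$ gives the following.

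\begin{corollary}\label{cor:root}
In Theorem~\ref{thm:pooling}, take $\chi=K\sqrt{(\log n)/n}$. Then the load imbalance in \eqref{eq:ssc} and the errors in \eqref{eq:means} are $O(\sqrt{n\log n})$. They are $o(1/\eps)$ whenever $n=o(\eps^{-2}/\log(1/\eps))$.
\end{corollary}

\begin{remark}
For $n$ of order $1/\eps$, both the balancing fraction and the imbalance have the orders that \citet{HYY} obtained for parallel stations. Corollary~\ref{cor:root} shows that pooling survives much longer delays, up to a logarithmic factor short of the scale studied by \citet{AL}.
\end{remark}

\section{Optimal Control in Heavy Traffic}\label{sec:optimal}

We now let $\eps\downarrow0$, with the moves, actions, and costs fixed. The delay distributions vary with $\eps$ in such a way that
\begin{equation}\label{eq:regime}
1\le\eps n=O(1)\qquad\text{and}\qquad \eps\tau_e\to\delta_e\quad\text{for every }e.
\end{equation}
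Define $\bar\ell$ and $\bar c$ as in \eqref{eq:functions}, with $\delta_e$ in place of $\tau_e$.

The limit problem has a simple interpretation. Suppose the scaled workload $\eps W$ equals $w$ and the network runs plan $x$. The pipeline holds an amount $\bar\ell(x)$ of this work, so we need $\bar\ell(x)\le w$. The remainder is best stored in the cheapest buffer, at unit cost $\kappa=\min\{h_i/y_i:y_i>0\}$. The scaled cost rate is then
\[
g(w,x)=\bar c(x)+\kappa\big(w-\bar\ell(x)\big).
\]

A \emph{feasible pair} consists of a barrier $b\ge0$ and a Borel function $x:[b,\infty)\to\X$ such that
\begin{equation}\label{eq:constraint}
\bar\ell(x(w))\le w\quad\text{for almost every }w\ge b.
\end{equation}
Let $\mu_{b,x}$ be the probability measure on $[b,\infty)$ given by
\[
\mu_{b,x}\big((w,\infty)\big)=\exp\Big(-\int_b^w\frac{2\,dw'}{v(x(w'))}\Big).
\]
This is the stationary law of a diffusion with drift $-1$ and variance $v(x(w))$ that is reflected at $b$. Define
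\begin{equation}\label{eq:Gamma}
\Gamma=\inf\Big\{\int g(w,x(w))\,\mu_{b,x}(dw):(b,x)\text{ is feasible}\Big\}.
\end{equation}

\begin{theorem}\label{thm:value}
Under \eqref{eq:regime}, $\lim_{\eps\downarrow0}\eps J^*=\Gamma$.
\end{theorem}

The change of variable $s=\int_b^w2/v(x(w'))\,dw'$ is bi-Lipschitz and turns $\mu_{b,x}$ into the standard exponential law. Writing $\tilde x(s)=x(w(s))$, we see that $\Gamma$ is also the value of a continuous linear program:
\begin{equation}\label{eq:LP}
\begin{array}{ll}
\text{minimize}&\displaystyle\int_0^\infty e^{-s}g(w(s),\tilde x(s))\,ds\\[6pt]
\text{subject to}&\displaystyle w(s)=b+\frac12\int_0^sv(\tilde x(s'))\,ds',\quad b\ge0,\quad \tilde x(s)\in\X,\quad\bar\ell(\tilde x(s))\le w(s)\ \text{ a.e.}
\end{array}
\end{equation}

We next describe the policy that approaches $\Gamma$. A feasible pair is \emph{regular} if $x$ is Lipschitz and, for some $\eta>0$,
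\[
x(w)\ge\eta x^\circ\quad\text{and}\quad\bar\ell(x(w))\le w-\eta\qquad\text{for all }w\ge b.
\]
We extend $x$ by $x(w)=x(b)$ for $w<b$. The \emph{tracking RBP policy} for a regular pair uses $\chi=n^{-1/3}$ and $\gamma=n^{-2/5}$, and it stores one number $\Theta(t)$, with $\Theta(0)=0$. Its current plan, its workload estimate, and its update rule are
\[
x_t=x(\eps\Theta(t)),\qquad \hat W(t)=y\cdot\hat Q(t)+\ell(x_t),\qquad
\Theta(t+1)=\Theta(t)+\gamma\operatorname{sgn}\big(\hat W(t)-\Theta(t)\big).
\]
In slot $t$, it takes a backpressure action for $\hat Q(t)$ with probability $\chi$. If $\eps\hat W(t)<b$, it blocks all the buffers with probability $\gamma$. With the remaining probability, it draws an action from a distribution with mean $x_t$.

\begin{theorem}\label{thm:tracking}
Assume \eqref{eq:regime}, and fix the weights and a regular pair. Under the tracking RBP policy,
\begin{equation}\label{eq:trackcost}
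\lim_{\eps\downarrow0}\eps J=\int\Big[\bar c(x(w))+(h\cdot\zeta)\big(w-\bar\ell(x(w))\big)\Big]\mu_{b,x}(dw).
\end{equation}
The infimum of the right side over weights and regular pairs is $\Gamma$.
\end{theorem}

\begin{remark}
The optimal cost $J^*$ allows the controller to know the current queue lengths and the arrival time of every customer en route. The tracking policy knows neither. At leading order, therefore, information delays cost nothing, and traveling delays matter only through their means.
\end{remark}

\section{Fixed and Workload-Dependent Plans}\label{sec:plans}

We keep assumption \eqref{eq:regime}. By Corollary~\ref{cor:root}, the RBP policy with a fixed open plan $x$ has $\eps J\to\bar c(x)+(h\cdot\zeta)v(x)/2$. The number $h\cdot\zeta$ is an average of the ratios $h_i/y_i$ with weights $y_i^2/\omega_i$, so its infimum is $\kappa$. The best limit that fixed plans can approach is therefore
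\[
\Gamma_{\rm fix}=\min_{x\in\X}\big\{\bar c(x)+\kappa v(x)/2\big\}.
\]
Put $\ell_*=\min_\X\bar\ell$.

The \emph{workload objective} has $c_e=y_{k(e)}$, and $h_i=y_i$ whenever $y_i>0$. The other $h_i$ are arbitrary positive numbers. When all $y_i$ are positive, the cost rate is exactly $W$.

\begin{corollary}\label{cor:workload}
For the workload objective, let $v_*(w)=\min\{v(x):x\in\X,\ \bar\ell(x)\le w\}$. Then
\[
\Gamma=\ell_*+\int_{\ell_*}^\infty\exp\Big(-\int_{\ell_*}^w\frac{2\,dw'}{v_*(w')}\Big)dw .
\]
The RBP policy of Corollary~\ref{cor:root} with a fixed open plan $x$ is asymptotically optimal if and only if $x$ minimizes both $\bar\ell$ and $v$ over $\X$.
\end{corollary}

Thus randomized backpressure with a suitable fixed plan minimizes workload whenever the plan is unique, and whenever all plans have the same variance. In general, one should use the least variable plan whose pipeline the current workload can fill.

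\begin{corollary}\label{cor:constant}
Suppose $v$ is constant on $\X$, and let $g_*(w)=\min\{g(w,x):x\in\X,\ \bar\ell(x)\le w\}$. Then
\[
\Gamma=\inf_{b\ge\ell_*}\int_0^\infty e^{-s}g_*(b+vs/2)\,ds .
\]
\end{corollary}

\begin{example}
Consider the parallel stations of \citet{HYY} with Markovian primitives and unit costs. Here $y$ is a constant vector, $v$ is constant, $\bar c=\kappa\bar\ell$, and $h\cdot\zeta=\kappa$. Hence $g_*(w)=\kappa w$ and $\Gamma=\min_\X\bar c+\kappa v/2=\Gamma_{\rm fix}$. With weights inversely proportional to the service rates, RBP is a version of their randomized join-the-shortest-queue policy. It is asymptotically optimal for arbitrary service capacities, provided that its plan minimizes the mean traveling delay.
\end{example}

\begin{example}\label{ex:errand}
In the errand example, entries have probability $1/2$. A customer enters either buffer~1 after a delay or buffer~2 at once. One server attends either buffer and completes service with probability $1/2$. Customers leave at once from buffer~1, and after a delay from buffer~2. Both delays have mean $2\delta/\eps$, and all costs equal one.

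Then $y=(2,2)$, $\kappa=1/2$, $v=4$, and $\bar c=\delta$. A plan that sends a fraction $q$ of the customers to buffer~1 has $\bar\ell=2\delta q$. It follows that $g_*(w)=\max\{\delta,w/2\}$, and
\[
\Gamma=\delta+e^{-\delta},\qquad\Gamma_{\rm fix}=\delta+1 .
\]
The term $\delta$ counts the customers on the road. The optimal control reduces the number waiting by the factor $e^{-\delta}$. The plan $q=0$ minimizes workload but achieves none of this reduction.
\end{example}

\begin{corollary}\label{cor:two}
If $c_e\ge\kappa y_{k(e)}$ for every move, then $\Gamma\le\Gamma_{\rm fix}\le2\Gamma$. The constant $2$ cannot be improved, even for the workload objective.
\end{corollary}

The hypothesis holds whenever traveling to a buffer costs at least as much as waiting in it. The last example proves that the constant is sharp.

\begin{example}\label{ex:two}
Fix $p\in(0,1/2)$. Entries have probability $1/3$, and they go either to buffer~1 at once or to buffer~3 after a delay. There are no other delays. One server attends buffer 1, 2, or 3, and completes service with probability $2/3$, $2p/3$, or $1/3$, respectively. After service in buffer~1, a customer joins buffer~2 with probability $p$. All other served customers leave. Thus the near route has a highly variable service requirement, and the far route has a less variable one with the same mean.

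Complete resource pooling holds with $y=(3,3/(2p),3)$. Indeed, the six nonidling actions are efficient, their vectors $r_a$ span a plane, and splitting the entries evenly gives a plan that uses all six. The near route has $v/2=V$, where $V=3/2+3/(4p)$, and the far route has $v/2=3$. Let the scaled mean delay be $V-3$. A plan that sends a fraction $q$ of the customers by the far route has $\bar\ell=q(V-3)$ and $v/2=V-q(V-3)$. For the workload objective, $\Gamma_{\rm fix}=V$ and $v_*(w)/2=\max\{V-w,3\}$. Corollary~\ref{cor:workload} gives $\Gamma=V/2+9/(2V)$, so $\Gamma_{\rm fix}/\Gamma\to2$ as $p\downarrow0$.
\end{example}

\section{Proof Sketches}\label{sec:sketch}

\subsection{Theorem~\ref{thm:pooling}}

Divide time into blocks of $n$ slots. With high probability, the random fluctuations in a block and in the preceding $O(\log n)$ blocks are $O(\sqrt{n\log n})$ per block. The throughput that a buffer loses in a window is then at most $O(\chi n)$, plus a share of what its suppliers lost in earlier windows. The shares form the routing matrix of the plan, whose powers decay geometrically because the plan is open. So the total loss is $O(\chi n)$.

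The pipeline and the queues therefore change by only $O(\chi n)$ in a block. If the imbalance is much larger than this, stale information still points in the right direction, and the backpressure steps reduce the imbalance. Finally, capacity is wasted only when the queues are short. The drift of $(W-\ell(x))^2$ then gives \eqref{eq:means}.

\subsection{Theorems~\ref{thm:value} and~\ref{thm:tracking}}

Under any policy, the scaled workload barely changes during one delay. Conditionally on it, the mean flow must be balanced, and the mean pipeline must equal the mean flow times the mean delay. This produces a function $x(w)$ that satisfies \eqref{eq:constraint}. The stationarity equation shows that the limiting law of the workload is a mixture of the laws $\mu_{b,x}$ over $b$, which gives the lower bound.

Under the tracking policy, the plan changes slowly enough for the block estimates to apply, and fast enough to follow the workload. The slack in a regular pair ensures that capacity is wasted only at the barrier. The mixture then reduces to the single law $\mu_{b,x}$.

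\section{Concluding Remarks}\label{sec:conclusion}

Traveling delays of the same order as waiting times do not destroy resource pooling, but they do change the control problem. The pipeline stores work, and the optimal plan depends on how much work there is to store.

Our results are limited to open networks with Markovian primitives and a single pooled bottleneck. Networks with several bottlenecks and closed networks remain to be treated. We have no rate of convergence in Theorem~\ref{thm:value}. Also, RBP needs a plan, and hence knowledge of the arrival rates, which ordinary backpressure does not. It would be useful to learn the plan while the network operates.

\appendix
\section*{Appendices}

Appendix~\ref{app:prelim} contains elementary lemmas. Appendices~\ref{app:stable}--\ref{app:pooling} prove Proposition~\ref{prop:stable} and Theorem~\ref{thm:pooling}. Appendices~\ref{app:lower} and~\ref{app:upper} prove Theorems~\ref{thm:value} and~\ref{thm:tracking}, and Appendix~\ref{app:cor} proves the remaining corollaries.

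\subsubsection*{Notation}

The letter $C$ denotes a positive constant that may change at each occurrence. It may depend on the moves, actions, costs, and weights, on the plan or regular pair, on a test function, and on the bound for $\eps n$ in \eqref{eq:regime} when that is assumed. It does not otherwise depend on $\eps$, $n$, $\chi$, or the delays. The same applies to $O(\cdot)$.

Let $a(t)$ be the action in slot $t$, and let $\alpha(t)$ be this action with the empty buffers blocked. Let $\xi_{e,\tau}(t)$ be the indicator that move $e$ is made in slot $t$ with delay $\tau$; it is zero for $t<0$. Put $\xi_e=\sum_\tau\xi_{e,\tau}$ and $\varphi_e(t)=\E[\xi_e(t)\mid\F_t]$. Then $\E[\xi_{e,\tau}(t)\mid\F_t]=G_e(\tau)\varphi_e(t)$, and
\begin{equation}\label{eq:dyn}
Q_i(t+1)-Q_i(t)=\sum_{k(e)=i}\sum_\tau\xi_{e,\tau}(t-\tau)-\sum_{i(e)=i}\xi_e(t),\qquad
P_e(t)=\sum_{l=1}^n\sum_{\tau\ge l}\xi_{e,\tau}(t-l).
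\end{equation}
Also $Z(t+1)-Z(t)=\sum_e\xi_e(t)\Delta_e$. Its conditional mean is
\[
D(t)=\sum_e\varphi_e(t)\Delta_e=\E[r_{\alpha(t)}-\eps\lambda_{\alpha(t)}\mid\F_t].
\]
Define the \emph{wasted capacity} $u(t)=y\cdot D(t)+\eps$. Given $\F_t$, the increment of $W$ has mean $u(t)-\eps$ and second moment $v(\varphi(t))$. At most one move is made per slot, so $\|Z-Q\|+\|Q-\hat Q\|\le Cn$ at all times.

\section{Preliminaries}\label{app:prelim}

\begin{lemma}\label{lem:geometry}
Let $z\in\R_+^m$, and let $a$ be an action.
\begin{enumerate}
\item[(a)] We have $y\cdot(r_a-\eps\lambda_a)\ge-\eps$, with equality if $a$ is efficient. In particular, $u(t)\ge0$.
\item[(b)] Blocking buffers with $y_i=0$ preserves efficiency.
\item[(c)] If $\alpha$ is obtained from $a$ by blocking buffers with $z_i=0$, then $\ip{z_\perp}{r_\alpha}\le\ip{z}{r_\alpha}\le\ip{z}{r_a}$.
\item[(d)] If $a$ is a backpressure action for $z$, then $\ip{z}{r_a}\le-\|z_\perp\|/C$ and $\ip{z}{r_a-\eps\lambda_a}\le-\eps\|z\|/C$. If, in addition, $a$ is not efficient, then $y\cdot z\le C\|z_\perp\|$.
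\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\lambda_a$ depends only on the routing rule, and $\lambda_a-r_a$ depends only on the schedule. Combine the schedule of $a$ with a rule that attains $\min_ay\cdot\lambda_a=1$. Condition (i) then gives $y\cdot(\lambda_a-r_a)\le1\le y\cdot\lambda_a$, with equalities if $a$ is efficient. This proves (a).

Blocking a buffer with $y_i=0$ cannot increase $y\cdot r_a$, so (b) follows from (i). Likewise, blocking a buffer with $z_i=0$ cannot increase $\ip{z}{r_a}$. The other inequality in (c) follows from (i) and the identity
\begin{equation}\label{eq:split}
\ip{z}{r}=\ip{z_\perp}{r}+(y\cdot z)(y\cdot r).
\end{equation}

By (ii) and \eqref{eq:split}, some efficient $a'$ satisfies $\ip{z}{r_{a'}}\le-\|z_\perp\|/C$. This gives the first bound in (d). Because the rule and the schedule are optimized separately, $a$ also minimizes $\ip{z}{r_a-\eps\lambda_a}$. We have $\ip{z}{\lambda_{a'}}\ge(y\cdot z-C\|z_\perp\|)^+$, so this minimum is at most
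\[
-\|z_\perp\|/C-\eps(y\cdot z-C\|z_\perp\|)^+ .
\]
The second bound follows, since $\|z\|\le y\cdot z+\|z_\perp\|$. Finally, $\ip{z}{r_a}\le0$ and \eqref{eq:split} give $(y\cdot z)(y\cdot r_a)\le C\|z_\perp\|$, which proves the last assertion.
\end{proof}

For a plan $x$, let $f_i=\sum_{i(e)=i}x_e=\sum_{k(e)=i}x_e$ be the throughput of buffer $i$. Its routing matrix $\Pi(x)$ is the $m\times m$ matrix with entries $\Pi_{ik}=\sum_{i(e)=i,\,k(e)=k}x_e/f_i$. Row $i$ is zero if $f_i=0$.

\begin{lemma}\label{lem:open}
Every plan $x$ satisfies $x\ge x'$ for some open plan $x'$. If $x$ is open, the entries of $\Pi(x)^l$ are at most $Ce^{-l/C}$. For each $\eta>0$, this bound holds uniformly over plans $x\ge\eta x^\circ$.
\end{lemma}

\begin{proof}
Let $I$ be the set of buffers from which the outside cannot be reached along moves with $x_e>0$. No flow leaves $I$, so by balance none enters it. Blocking the buffers in $I$ gives an open plan $x'\le x$. If $x$ is open, the row sums of $\Pi(x)^m$ are less than one, which gives geometric decay.

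Now take $x=x^\circ$, and let $\one_I$ be the indicator vector of $I$. No efficient action moves customers into or out of $I$. Hence $\one_I\cdot r_a=\one_I\cdot\lambda_a=0$ for all efficient $a$. By (ii), $\one_I$ is a multiple of $y$, and the multiple is zero because $y\cdot\lambda_a\ge1$. So every buffer has a path to the outside of length at most $m$ on which $x_e^\circ>0$. If $x\ge\eta x^\circ$, each step of this path has routing probability at least $\eta x^\circ_e$. The row sums of $\Pi(x)^m$ are thus uniformly less than one.
\end{proof}

\begin{lemma}\label{lem:count}
Let $A,s>0$ and $R_j\ge0$. Suppose $\Phi_{j+1}\le\Phi_j+A+R_j$ for all $j\ge j_0$, and $\Phi_{j+1}\le\Phi_j-s+R_j$ whenever $\Phi_j\ge L$. Then
\[
s\cdot\#\{j_0\le j<N:\Phi_j\ge L+A+s\}\le(\Phi_{j_0}-L-A)^++\sum_{j_0\le j<N}R_j .
\]
\end{lemma}

\begin{proof}
Put $\Psi_j=(\Phi_j-L-A)^+$. Whether or not $\Phi_j\ge L$, we have $\Psi_{j+1}\le(\Psi_j-s)^++R_j$. Sum the resulting inequalities $\min\{\Psi_j,s\}\le\Psi_j-\Psi_{j+1}+R_j$.
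\end{proof}

\section{Proof of Proposition~\ref{prop:stable}}\label{app:stable}

We prove the proposition together with the bound
\begin{equation}\label{eq:crude}
\sup_t\E\|Z(t)\|^4\le C\big(n/(\chi\eps)\big)^8 .
\end{equation}
The proof also covers the tracking policy when $\eps$ is small.

By Lemma~\ref{lem:geometry}(c),
\[
\ip{Z(t)}{D(t)}\le\E\big[\ip{Q(t)}{r_{a(t)}-\eps\lambda_{a(t)}}\mid\F_t\big]+Cn .
\]
The actions drawn from a plan contribute at most zero in total, since the mean of their $r_a$ is zero and $\lambda_a\ge0$. By Lemma~\ref{lem:geometry}(d), the backpressure action contributes at most $-\chi\eps\|Z\|/C+Cn$.

The tracking policy blocks all the buffers only when $y\cdot\hat Q\le b/\eps\le Cn$. In that case $\|\hat Q_\perp\|\ge\|Z\|-Cn$, so the backpressure action contributes at most $-\chi\|Z\|/C+Cn$. Blocking contributes at most $C\gamma\|Z\|$, and $\gamma=o(\chi)$.

In all cases, $\ip{Z}{D}\le-\chi\eps\|Z\|/C+Cn$. The increments of $Z$ are bounded, and $\|z'\|-\|z\|\le(\|z'\|^2-\|z\|^2)/(2\|z\|)$. Hence $\|Z\|$ has conditional drift at most $-\beta$ when $\|Z\|\ge L$, where $\beta=\chi\eps/C$ and $L=Cn/(\chi\eps)$. For $\theta$ a small constant multiple of $\beta$, Taylor expansion gives
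\[
\E[e^{\theta\|Z(t+1)\|}\mid\F_t]\le(1-\theta\beta/2)e^{\theta\|Z(t)\|}+Ce^{\theta L}.
\]
Therefore $\sup_t\E[e^{\theta(\|Z(t)\|-L)}]\le C\beta^{-2}$. The proposition and \eqref{eq:crude} follow. \qed

\section{Block Estimates}\label{app:blocks}

We treat two settings together. The \emph{fixed setting} is that of Theorem~\ref{thm:pooling}, where we put $x_t=x$ and $\gamma=0$. The \emph{tracking setting} is that of Theorem~\ref{thm:tracking}, with $\eps$ small. Put
\[
H=\chi n,\qquad\sigma=\sqrt{n\log n}.
\]
In both settings,
\begin{equation}\label{eq:scales}
\eps n\le\sigma,\qquad \sigma+\gamma n\log n\le H/K,\qquad |x_{t+1}-x_t|\le C\gamma/n .
\end{equation}
In the tracking setting, this holds for any given $K$ once $\eps$ is small. We choose $K\ge1$ in the proof of Lemma~\ref{lem:typical}, and the constants used before then do not depend on it.

By Lemma~\ref{lem:open}, there is an integer $B\le C\log n$ such that all entries of $\Pi(x_t)^B$ are at most $1/n$, for every value of $x_t$. Block $j$ consists of the slots in $[t_0,t_0+n)$, where $t_0=jn$. For $j\ge B+4$, call it \emph{good} if the quantities
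\begin{gather*}
\sum_{s\le t<s'}\big(\xi_e(t)-\varphi_e(t)\big),\qquad
\sum_{s\le t<s'}\sum_\tau\big(\xi_{e,\tau}(t-\tau)-G_e(\tau)\varphi_e(t-\tau)\big),\\
P_e(s)-\sum_{l=1}^n\sum_{\tau\ge l}G_e(\tau)\varphi_e(s-l)
\end{gather*}
are at most $C_0\sigma$ in absolute value, for every $e$ and all $s\le s'\le s+n$ in $[t_0-(B+3)n,\,t_0+n]$.

Group the terms by the slot in which the move is made. Each quantity is then a sum of at most $2n$ martingale differences bounded by one. By the Azuma--Hoeffding inequality, its absolute value exceeds $z$ with probability at most $2e^{-z^2/(4n)}$. There are $O(n^2\log n)$ such quantities. We can therefore fix $C_0$ so that each block $j\ge B+4$ is good with probability at least $1-n^{-32}$.

\begin{lemma}\label{lem:good}
In a good block, for all $t\in[t_0,t_0+n]$ and $t'\in[t_0-n,t_0+n]$,
\[
\sum_{t_0\le s<t_0+n}|\varphi(s)-x_s|\le CH,\qquad|P_e(t)-\tau_ex_{t,e}|\le CH,\qquad\|Q(t')-Q(t_0)\|\le CH .
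\]
\end{lemma}

\begin{proof}
Write $x=x_{t_0}$, with throughputs $f_i$ and routing matrix $\Pi$. Let $I_i(t)$ be the indicator of $Q_i(t)=0$, and let $I_0=0$. By \eqref{eq:scales}, for $t\in[t_0-(B+4)n,t_0+n]$ we have $x_t=x+O(\chi)$, and hence
\begin{equation}\label{eq:phi}
\varphi_e(t)=x_e\big(1-I_{i(e)}(t)\big)+O(\chi).
\end{equation}
Let $s$ and $s'$ be as in the definition of a good block. By \eqref{eq:dyn}, \eqref{eq:phi}, and the balance of $x$,
\begin{equation}\label{eq:window}
Q_i(s')-Q_i(s)=\sum_{s\le t<s'}\Big(f_iI_i(t)-\sum_{k(e)=i}x_e\sum_\tau G_e(\tau)I_{i(e)}(t-\tau)\Big)+O(H).
\end{equation}

Define the lost throughput in a window, and its maximum over recent windows, by
\[
F_i(s)=f_i\sum_{s\le t<s+n}I_i(t),\qquad F_i^{(l)}=\max_{t_0-ln\le s\le t_0}F_i(s).
\]
Fix $l\le B+1$ and $s\in[t_0-ln,t_0]$. If $F_i(s)>0$, let $s'$ be the last slot in $[s,s+n)$ with $Q_i(s')=0$. The left side of \eqref{eq:window} is then nonpositive. Since $\tau\le n$, we obtain
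\[
F_i^{(l)}\le\sum_{i'}\Pi_{i'i}F_{i'}^{(l+1)}+CH .
\]
Iterate this inequality from $l=2$ to $l=B+1$. We have $F_i^{(B+2)}\le n$, the entries of $\Pi^B$ are at most $1/n$, and $\sum_l\Pi^l$ is bounded. Hence $F_i^{(2)}\le CH$ for every $i$.

The first assertion now follows from \eqref{eq:phi}, since $x_e\le f_{i(e)}$ when $i(e)\ne0$. The second follows from \eqref{eq:phi}, the definition of a good block, and $\sum_l\sum_{\tau\ge l}G_e(\tau)=\tau_e$. The third follows from \eqref{eq:window}.
\end{proof}

\begin{lemma}\label{lem:typical}
If $K$ is large enough, there is a random set of \emph{typical} slots with the following properties, for all sufficiently large $T$.
\begin{enumerate}
\item[(a)] $\Prob_T[\text{not typical}]\le Cn^{-30}$ and $\E_T[(n+\|Z\|)^2;\ \text{not typical}]\le Cn^{-3}$.
\item[(b)] In a typical slot, $\|Q_\perp\|+\|\hat Q-Q\|+\max_e|P_e-\tau_ex_{t,e}|\le CH$.
\item[(c)] In a typical slot with $u(t)>0$, either $y\cdot Q\le CH$, or we are in the tracking setting and $\eps\hat W<b$.
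\item[(d)] $\E_T[u]\le2\eps$ and $\E_T|\varphi(t)-x_t|\le C\chi$.
\item[(e)] In the tracking setting, $\Theta\le W+CH$ in typical slots, and $\Prob_T[|W-\Theta|>CH]\le C\eps/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E_T[u]=\eps+\E[W(T)]/T$. So (d) follows from \eqref{eq:crude} and Lemma~\ref{lem:good}.

\emph{Imbalance.} Put
\[
Y(t)=Z(t)-\sum_e\tau_ex_{t,e}\one_{k(e)},\qquad\Phi_j=\|Y_\perp(jn)\| .
\]
Consider a good block $j$. By Lemma~\ref{lem:good}, the vectors $Y(t)$, $Q(t)$, and $\hat Q(t)$ all equal $Y(t_0)+O(H)$ for $t\in[t_0,t_0+n]$. Moreover, $\sum_t\|D(t)\|\le CH$, where the sum is over the block, because each $x_t$ is balanced.

Apply Lemma~\ref{lem:geometry}(c) with $z=Q(t)$. The actions drawn from the plan contribute at most zero to $\E[\ip{Q_\perp}{r_{\alpha(t)}}\mid\F_t]$. By Lemma~\ref{lem:geometry}(d), the backpressure action contributes at most $\chi(-\|Q_\perp\|/C+C\|Q-\hat Q\|)$. Hence
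\[
\ip{Q_\perp(t)}{D(t)}\le-\chi\|Q_\perp(t)\|/C+C\chi H+C(\gamma+\eps)\|Q_\perp(t)\| .
\]
Sum over the block and replace $Q_\perp(t)$ by $Y_\perp(t_0)$. Using the bound on $\sum_t\|D(t)\|$ and \eqref{eq:scales}, we get
\[
\Big\langle Y_\perp(t_0),\sum_tD(t)\Big\rangle\le-H\Phi_j/C+CH^2+CH\Phi_j/K .
\]
The increment $Y(t_0+n)-Y(t_0)$ is $O(H)$, and it equals $\sum_tD(t)+O(\sigma+\gamma n)$. Therefore
\[
\Phi_{j+1}^2-\Phi_j^2\le-H\Phi_j/C+CH^2+CH\Phi_j/K .
\]
Choose $K$ so that the last term is at most half the size of the first. Then $\Phi_{j+1}\le\Phi_j-H/C$ whenever $\Phi_j\ge CH$.

In any good block $\Phi_{j+1}\le\Phi_j+CH$, and in any block at all $\Phi_{j+1}\le\Phi_j+Cn$. Apply Lemma~\ref{lem:count}, with $R_j=0$ for good blocks and $R_j=Cn$ for the others, and take expectations. The long-run expected fraction of blocks with $\Phi_j\ge CH$ is at most $Cn^{-32}/\chi\le Cn^{-31}$.

\emph{Tracking error.} In a good block of the tracking setting, $W(t)$ and $\hat W(t)$ equal $W(t_0)+O(H)$, and $\Theta(t)=\Theta(t_0)+O(H)$. If $|\Theta(t_0)-W(t_0)|\ge CH$, the sign in the update rule is constant during the block, and $\Theta$ moves by $\gamma n$ toward $W(t_0)$. Meanwhile,
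\[
W(t_0+n)-W(t_0)=\sum_tu(t)+O(\sigma),\qquad\text{where }\sigma=o(\gamma n).
\]
Apply Lemma~\ref{lem:count} to $\Theta(jn)-W(jn)$, with $s=\gamma n/2$ and the same $R_j$. Since $u\ge0$, the long-run expected fraction of blocks in which this difference exceeds $CH$ is at most $Cn^{-31}$. Apply the lemma again to $W(jn)-\Theta(jn)$, now adding $\sum_tu(t)$ to $R_j$. By (d), the corresponding fraction is at most $C\eps/\gamma$.

\emph{Conclusion.} Call a slot typical if its block $j$ is good, $\Phi_j<CH$, and, in the tracking setting, $\Theta(jn)-W(jn)<CH$. We have proved (b), (e), and the first part of (a). By \eqref{eq:crude}, $\E\|Z(t)\|^4\le Cn^{24}$, so the Cauchy--Schwarz inequality gives the second part of (a).

For (c), suppose that $y\cdot Q$ exceeds a large multiple of $H$ and that the policy does not block all the buffers in this slot. By (b), every buffer with $y_i>0$ is nonempty. By (b) and Lemma~\ref{lem:geometry}(d), the backpressure action is efficient, as are the actions drawn from the plan. Parts (a) and (b) of Lemma~\ref{lem:geometry} then give $u(t)=0$.
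\end{proof}

\section{Proof of Theorem~\ref{thm:pooling}}\label{app:pooling}

The bound \eqref{eq:ssc} is contained in Lemma~\ref{lem:typical}. Put $S=W-\ell(x)$. Then
\[
\E[S(t+1)^2-S(t)^2\mid\F_t]=2S(t)\big(u(t)-\eps\big)+v(\varphi(t)).
\]
Average over $t<T$. By \eqref{eq:crude}, the boundary term vanishes as $T\to\infty$, so
\[
2\eps\,\E_T[S]=\E_T[v(\varphi)]+2\E_T[Su]+o(1).
\]
By Lemma~\ref{lem:typical}(d), $\E_T[v(\varphi)]=v(x)+O(\chi)$. In a typical slot, $S=y\cdot Q+O(H)$, so $u>0$ implies $|S|\le CH$. Parts (a) and (d) of that lemma give $|\E_T[Su]|\le CH\eps+Cn^{-3}$. Since $1/\eps\le n$, it follows that $\E_T[S]=v(x)/(2\eps)+O(H)$.

In a typical slot of either setting, Lemma~\ref{lem:typical}(b) gives
\begin{equation}\label{eq:costrate}
h\cdot Q+\sum_ec_eP_e=c(x_t)+(h\cdot\zeta)\big(W-\ell(x_t)\big)+O(H).
\end{equation}
The other slots contribute $O(n^{-3})$ to the average of each side. This proves the estimate for $J$. \qed

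\section{Lower Bound in Theorem~\ref{thm:value}}\label{app:lower}

Consider a sequence $\eps\downarrow0$ under \eqref{eq:regime}. For each $\eps$, take an arbitrary policy and a horizon $T\ge\eps^{-3}$. Define a measure on $\R$ by
\[
U_\eps(A)=\eps^{-1}\,\E_T[u;\ \eps W\in A].
\]

\begin{lemma}\label{lem:limit}
Suppose $\E_T\|Z\|=O(1/\eps)$. Along a subsequence, $U_\eps$ converges vaguely to a measure $U$, and the law of $(\eps W,\varphi,\eps P)$ under $\Prob_T$ converges weakly to that of a random vector $(w^*,\varphi^*,\pi^*)$. Let $\mu$ be the law of $w^*$, and let $x(w)=\E[\varphi^*\mid w^*=w]$. Then:
\begin{enumerate}
\item[(a)] For $\mu$-almost every $w$, we have $x(w)\in\X$, $\E[\pi_e^*\mid w^*=w]=\delta_ex_e(w)$, and $\bar\ell(x(w))\le w$.
\item[(b)] $U$ is a probability measure on $[0,\infty)$, and $\mu=\int\mu_{b,x}\,U(db)$ for any Borel version of $x$ with values in $\X$.
\end{enumerate}
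\end{lemma}

\begin{proof}
The laws are tight, because $\varphi$ and $\eps P$ are bounded and $\eps W$ has bounded mean. Let $\psi$ be smooth with compact support, and let $\Psi$ be an antiderivative. By Taylor expansion,
\begin{equation}\label{eq:taylor}
\E[\Psi(\eps W(t+1))-\Psi(\eps W(t))\mid\F_t]=\eps\psi(\eps W)(u-\eps)+\tfrac12\eps^2\psi'(\eps W)v(\varphi)+O(\eps^3).
\end{equation}
Since $\Psi$ is bounded and $T\ge\eps^{-3}$, averaging gives
\begin{equation}\label{eq:bar}
\int\psi\,dU_\eps=\E_T\big[\psi(\eps W)-\tfrac12\psi'(\eps W)v(\varphi)\big]+O(\eps).
\end{equation}
Thus the measures $U_\eps$ are uniformly bounded on compact sets, and the subsequence exists.

Put $X(t)=\psi(\eps W(t))$ and $d(t)=\E[X(t+1)-X(t)\mid\F_t]$. The increments of $X$ are $O(\eps)$. Apply \eqref{eq:taylor} with $\psi$ in place of $\Psi$. The local bound on $U_\eps$ gives
\begin{equation}\label{eq:slow}
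\E_T|d|\le C\eps^2 .
\end{equation}

\emph{Flow balance.} Let $L=\eps^{-3/2}$. The conditional drift of $X(t)\min\{Z_i(t),L\}$ is
\[
X(t)D_i(t)+O\big(\one\{Z_i(t)\ge L-1\}+L|d(t)|+\eps\big).
\]
Its average is $O(L/T)$. Markov's inequality and \eqref{eq:slow} now give $\E_T[XD_i]=O(\sqrt\eps)$. In the limit, $\E[\psi(w^*)\sum_e\varphi_e^*\Delta_e]=0$ for every $\psi$. Since $\varphi^*$ lies in the convex hull of the $p_a$, we conclude that $x(w^*)\in\X$ almost surely.

\emph{Pipeline.} Set $X(t)=X(0)$ for $t<0$. Splitting the increments of $X$ into drift and martingale parts, we obtain for $l\le n$
\[
\E_T|X(t)-X(t-l)|\le C(l\eps^2+\eps\sqrt l)=O(\sqrt\eps).
\]
Multiply the formula for $P_e(t)$ in \eqref{eq:dyn} by $\eps X(t)$. In the $l$th term, replace $X(t)$ by $X(t-l)$ and condition on $\F_{t-l}$. Shifting the time average by $l$ changes it by $O(n/T)$. Since $\eps n$ is bounded, we get
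\[
\E_T[X\,\eps P_e]=\eps\tau_e\,\E_T[X\varphi_e]+O(\sqrt\eps).
\]
In the limit, $\E[\pi_e^*\mid w^*]=\delta_ex_e(w^*)$. Also $w^*\ge\sum_ey_{k(e)}\pi_e^*$, because $y\cdot Q\ge0$. Conditioning on $w^*$ completes the proof of (a).

\emph{Workload law.} Let $\nu(dw)=\frac12v(x(w))\mu(dw)$. The limit of \eqref{eq:bar} says that $\nu'=U-\mu$ in the sense of distributions. So $\nu$ has a density $q$ of locally bounded variation. It vanishes on $(-\infty,0)$ and satisfies $q'+2q/v(x)=U$. With the Lipschitz function $A(w)=\int_0^w2/v(x(w'))\,dw'$, this reads $(e^Aq)'=e^AU$. Hence, for almost every $w$,
\[
q(w)=\int_{[0,w]}e^{A(b)-A(w)}\,U(db).
\]
Multiplying by $2/v(x(w))$ gives $\mu=\int\mu_{b,x}\,U(db)$. As $\mu$ and all the $\mu_{b,x}$ are probability measures, so is $U$.
\end{proof}

\begin{proof}[Proof that $\liminf\eps J^*\ge\Gamma$]
Take a sequence along which $\eps J^*$ converges to its lower limit, which we may assume finite. Choose policies and horizons $T\ge\eps^{-3}$ with average cost at most $J^*+1$. Since $h>0$ and $\|Z-Q\|\le Cn$, Lemma~\ref{lem:limit} applies.

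We have $h\cdot Q\ge\kappa\,y\cdot Q=\kappa(W-\sum_ey_{k(e)}P_e)\ge0$. By Fatou's lemma for weak convergence and Lemma~\ref{lem:limit},
\begin{align*}
\liminf\eps J^*&\ge\E\Big[\sum_ec_e\pi_e^*+\kappa\Big(w^*-\sum_ey_{k(e)}\pi_e^*\Big)\Big]\\
&=\int g(w,x(w))\,\mu(dw)=\iint g(w,x(w))\,\mu_{b,x}(dw)\,U(db).
\end{align*}
The set on which $\bar\ell(x(w))>w$ is $\mu$-null, so it is $\mu_{b,x}$-null for $U$-almost every $b$. Since $\mu_{b,x}$ has a positive density on $[b,\infty)$, the pair $(b,x)$ is feasible for these $b$. The inner integral is therefore at least $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tracking} and Upper Bound in Theorem~\ref{thm:value}}\label{app:upper}

\begin{proof}[Proof of \eqref{eq:trackcost}]
For each small $\eps$, choose $T\ge\eps^{-3}$ so that Lemma~\ref{lem:typical} holds and the average cost is within one of $J$. Note that $\eps H\to0$, $\eps/\gamma\to0$, and $\eps\ell\to\bar\ell$ uniformly on $\X$. In typical slots, $\hat W=W+O(H)$.

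We first show that
\begin{equation}\label{eq:barrier}
\eps W\le b+o(1)\quad\text{in every typical slot with }u>0,
\end{equation}
where the error is deterministic. This is clear if $\eps\hat W<b$. Otherwise $y\cdot Q\le CH$ by Lemma~\ref{lem:typical}(c). Parts (b) and (e) of that lemma and the regularity of the pair give
\[
\eps W\le\bar\ell(x(\eps\Theta))+o(1)\le\max\{\eps\Theta,b\}-\eta+o(1)\le\max\{\eps W,b\}-\eta+o(1).
\]
This forces $\eps W<b$, and \eqref{eq:barrier} follows.

Next, put $V=(W-(b+1)/\eps)^+$. The conditional drift of $V^3$ is at most $3V^2(u-\eps)+C(V+1)$, and its time average is nonnegative because $V(0)=0$. By \eqref{eq:barrier} and Lemma~\ref{lem:typical}(a), $\E_T[V^2u]\le Cn^{-3}$. Hence $\eps\,\E_T[V^2]\le C(\E_T[V]+1)$, which gives $\E_T[(\eps W)^2]\le C$. In typical slots $\|Z\|\le C(W+n)$, so Lemma~\ref{lem:limit} applies along any sequence.

We now identify the limit. By parts (d) and (e) of Lemma~\ref{lem:typical} and the Lipschitz property, both $\varphi(t)-x(\eps W(t))$ and $x_t-x(\eps W(t))$ tend to zero in $\Prob_T$-probability. So the function $x$ in Lemma~\ref{lem:limit} may be taken to be the prescribed one. By \eqref{eq:barrier} and Lemma~\ref{lem:typical}(a), $U((b,\infty))=0$.

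When $\eps\hat W<b$, the policy blocks all the buffers with probability $\gamma$, so $u\ge\gamma$. Thus $\Prob_T[\eps\hat W<b]\le2\eps/\gamma\to0$, and $\mu((-\infty,b))=0$. By Lemma~\ref{lem:limit}(b), $U((-\infty,b))=0$ as well. So $U$ is the point mass at $b$, and $\mu=\mu_{b,x}$.

The limit does not depend on the subsequence, and $\eps W$ is uniformly integrable. Multiplying \eqref{eq:costrate} by $\eps$ and averaging proves \eqref{eq:trackcost}.
\end{proof}

\begin{proof}[Approximation by regular pairs]
Take a feasible solution $(b,\tilde x,w)$ of \eqref{eq:LP}. For $0<\eta<1$, define
\[
\tilde x^\eta(s)=\frac{1-\eta}{\eta}\int_s^{s+\eta}\tilde x(s')\,ds'+\eta x^\circ,\qquad
w^\eta(s)=b+C_1\eta+\frac12\int_0^sv(\tilde x^\eta(s'))\,ds' ,
\]
where $C_1$ will be chosen. Then $\tilde x^\eta$ is Lipschitz, takes values in $\X$, and satisfies $\tilde x^\eta\ge\eta x^\circ$. Since $w$ is increasing and Lipschitz, and $b\ge0$,
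\begin{align*}
w^\eta(s)&\ge b+C_1\eta+\frac{1-\eta}{\eta}\int_0^\eta\big(w(s+s')-w(s')\big)\,ds'\ge(1-\eta)w(s)+(C_1-C)\eta,\\
\bar\ell(\tilde x^\eta(s))&\le(1-\eta)w(s+\eta)+C\eta\le(1-\eta)w(s)+C\eta .
\end{align*}
For large $C_1$, we obtain $\bar\ell(\tilde x^\eta(s))\le w^\eta(s)-\eta$ for all $s$. The map $s\mapsto w^\eta(s)$ is bi-Lipschitz, so the corresponding pair is regular.

As $\eta\downarrow0$, we have $\tilde x^\eta\to\tilde x$ almost everywhere and $w^\eta\to w$ pointwise. By dominated convergence, the objective values in \eqref{eq:LP} converge. Thus regular pairs suffice in \eqref{eq:Gamma}. Since the infimum of $h\cdot\zeta$ over the weights is $\kappa$, this completes the proof of Theorem~\ref{thm:tracking}. It also gives $\limsup\eps J^*\le\Gamma$, which completes the proof of Theorem~\ref{thm:value}.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:workload}--\ref{cor:two}}\label{app:cor}

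Every feasible pair has $b\ge\ell_*$. The minima that define $v_*$ and $g_*$ are parametric linear programs, so their minimizers can be chosen as Borel functions of $w$.

\begin{proof}[Proof of Corollary~\ref{cor:workload}]
Here $\kappa=h\cdot\zeta=1$ and $g(w,x)=w$. A feasible pair has $v(x(w))\ge v_*(w)$ for almost every $w\ge b$. Hence, for all $w\ge\ell_*$,
\[
\mu_{b,x}((w,\infty))\ge\exp\Big(-\int_{\ell_*}^w\frac{2\,dw'}{v_*(w')}\Big).
\]
Equality holds if $b=\ell_*$ and $x(w)$ attains $v_*(w)$. Integration gives the formula for $\Gamma$.

A fixed open plan $x$ has limiting cost $\bar\ell(x)+v(x)/2$. This is the mean of $\mu_{b,x}$ for the constant pair with $b=\bar\ell(x)$. It equals $\Gamma$ if and only if the inequality above is an equality for every $w$. That happens exactly when $\bar\ell(x)=\ell_*$ and $v_*(w)=v(x)$ for almost every $w\ge\ell_*$. Since $v_*(w)=\min_\X v$ for large $w$, this is the stated condition.
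\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
In \eqref{eq:LP}, $w(s)=b+vs/2$ for every choice of $\tilde x$. The integrand can therefore be minimized separately for each $s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Constant pairs with $b=\bar\ell(x)$ show that $\Gamma\le\Gamma_{\rm fix}$. Take a feasible solution of \eqref{eq:LP} with value $\Gamma'$, and put $\bar x=\int_0^\infty e^{-s}\tilde x(s)\,ds\in\X$. Integration by parts gives
\[
\Gamma'=\bar c(\bar x)-\kappa\bar\ell(\bar x)+\kappa b+\kappa v(\bar x)/2 .
\]
The hypothesis implies $\bar c\ge\kappa\bar\ell$, so $\Gamma'\ge\kappa v(\bar x)/2$. The constraint $\bar\ell(\tilde x(s))\le w(s)$ implies $\Gamma'\ge\bar c(\bar x)$. Adding these bounds gives $2\Gamma'\ge\Gamma_{\rm fix}$. Sharpness was shown in Example~\ref{ex:two}.
\end{proof}

\end{document}
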